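\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}

\title{Sharp matrix hypercontractivity over large alphabets,\\ one-way communication and qudit noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal noise rate $\rho$ in the hypercontractive inequality for matrix-valued functions on $\Z_r^n$. For every alphabet size $r$ and every Schatten exponent $p\in[1,2]$, it equals the optimal rate for scalar functions. For fixed $p\in(1,2)$, this raises $\rho^2$ from the $\Theta(1/r)$ of Arunachalam and Doriguello (ToCT'24) to $\Theta(r^{1-2/p})$. The proof goes through an $r$-point form of Hanner's inequality for Schatten norms, which we derive from a new bound on the Taylor remainder of $\|\cdot\|_p^p$ at block-diagonal matrices. As a first application, we bound the Fourier weight of quantum encodings with an asymptotically optimal exponent and improve the quantum lower bound for $r$-ary Hidden Hypermatching. As a second, we show that for $1\le p\le 2\le q$ the $p\to q$ norm is multiplicative for the qudit depolarizing channel tensored with any linear map. In particular, the log-Sobolev constant of depolarizing noise tensorizes exactly in every dimension, which was previously known up to a factor of about $0.96$.
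\end{abstract}

\section{Introduction}

This paper finds the optimal constants in two hypercontractive inequalities over large alphabets, one for \emph{matrix-valued functions} and one for \emph{depolarizing noise on qudits}.

\emph{Matrix hypercontractivity} goes back to Ben-Aroya, Regev, and de Wolf~\cite{BRW}. They extended the Bonami--Beckner inequality to matrix-valued functions on the Boolean cube, with Schatten norms in place of absolute values. A quantum encoding of a classical string is such a function, so their inequality yields lower bounds for random access codes, one-way communication, and streaming~\cite{BRW,SWY,KP}. On the cube, the noise rate is the same for matrices as for scalars. Arunachalam and Doriguello~\cite{AD} proved an analogue over $\Z_r$ and applied it to Hidden Hypermatching and Unique Games. Their rate falls short of the optimal scalar rate~\cite{LO,Ole,Wolff}, and they remarked that it might be improvable.

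\emph{Depolarizing noise} is the counterpart of the noise operator when the letters themselves are quantum. Here the difficulty is to pass from one site to many. King~\cite{King14} did this without loss for qubits. For qudits, Dong, Gao, Ou, Yao, and Zhou~\cite{DGOYZ} recently obtained exact tensorization of the $2\to q$ inequality for integer $q$, and tensorization of the log-Sobolev constant up to a factor $2/(3\ln 2)\approx0.96$. They asked whether this factor can be removed.

With two letters one works with $2\times2$ block matrices, for which sharp norm inequalities are available~\cite{BCL,King03a}. The natural extension to larger partitions is false in general~\cite{Aud}. This raises the question behind our work: \emph{does noncommutativity cost anything in hypercontractivity once the alphabet has more than two letters?}

\subsection{Our results}

For the two inequalities above, we show that it costs nothing. Our main theorem is the matrix hypercontractive inequality over $\Z_r$ with exactly the scalar noise rate, which cannot be improved for any $p$, $r$, $n$ or matrix size. The theorem extends to all finite product probability spaces. Its proof rests on a single inequality for block matrices, which also gives exact tensorization for the qudit depolarizing channel. The next three subsections give the statements and compare them with earlier work.

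\subsection{The sharp matrix hypercontractive inequality}

For $p\in[1,2]$ and $r>2$, define $\rho_{p,r}\geq0$ by
\begin{equation}\label{eq:rho}
\rho_{p,r}^2\triangleq\frac{(r-1)^{1-1/p}-(r-1)^{-(1-1/p)}}{(r-1)^{1/p}-(r-1)^{-1/p}},
\end{equation}
and let $\rho_{p,2}^2\triangleq p-1$, which is the limit as $r\to2$. This is the optimal scalar rate.

\begin{result}[Theorem~\ref{thm:main}]\label{res:main}
Let $p\in[1,2]$ and $\rho\geq0$. The inequality
\begin{equation}\label{eq:main}
\Bigg(\sum_{S\in\Z_r^n}\rho^{2|S|}\|\widehat f(S)\|_p^2\Bigg)^{1/2}\le\Bigg(\frac1{r^n}\sum_{x\in\Z_r^n}\|f(x)\|_p^p\Bigg)^{1/p}
\end{equation}
holds for all $f:\Z_r^n\to\mathbb{C}^{m\times m}$ if and only if $\rho\le\rho_{p,r}$.
\end{result}

The main theorem of~\cite{AD} is \eqref{eq:main} under the condition
\[
\rho^2\le\zeta_{p,r}\triangleq\frac{(p-1)(1-(p-1)^{r-1})}{(r-1)(2-p)},
\]
and we know of no later improvement of it. For fixed $p\in(1,2)$ and growing $r$, we have $\zeta_{p,r}=\Theta(1/r)$ while $\rho_{p,r}^2\sim r^{1-2/p}$. For example,
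\[
\zeta_{3/2,r}=\frac{1-2^{1-r}}{r-1},\qquad \rho_{3/2,r}^2=\frac1{(r-1)^{1/3}+(r-1)^{-1/3}}.
\]
In the limit $p\to1$, which is the one relevant to quantum encodings, the gain is a factor $(2+o(1))\ln r$. When $p/(p-1)$ is an even integer, the dual form of Result~\ref{res:main} follows from the scalar case by expanding the trace and applying H\"older's inequality. This is the mechanism behind the integer-exponent results of~\cite{KNR,DGOYZ}, and it is not available for general $p$.

\paragraph{An $r$-point Hanner inequality.}
As in~\cite{BRW,AD}, everything reduces to $n=1$. There we show that replacing the Fourier coefficients by suitable scalars can only decrease the norm. Write $\omega_r\triangleq e^{2\pi i/r}$.

\begin{result}[Theorem~\ref{thm:hanner}]\label{res:hanner}
Let $1<p\le2$, $a=\|A_0\|_p$ and $\kappa^2=\frac1{r-1}\sum_{k=1}^{r-1}\|A_k\|_p^2$. If $0\le\kappa\le a$, then
\[
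\sum_{x=0}^{r-1}\Bigg\|\sum_{k=0}^{r-1}\omega_r^{kx}A_k\Bigg\|_p^p\geq\big(a+(r-1)\kappa\big)^p+(r-1)(a-\kappa)^p .
\]
The inequality is reversed for $2\le p<\infty$.
\end{result}

Equality holds for the scalars $A_0=a$, $A_1=\dots=A_{r-1}=\kappa$. The case $r=2$ is Hanner's inequality for Schatten norms. It was conjectured and partly proved by Ball, Carlen, and Lieb~\cite{BCL}, and proved in full by Hein\"avaara~\cite{Hei} using tracial joint spectral measures. Kumar and Meka~\cite{KM} gave an elementary proof for $p\geq3$ and $p\le3/2$. Hein\"avaara's theorem transfers inequalities about two matrices, so it does not directly cover $r\geq3$. Our proof does not use it.

\paragraph{Proof idea.}
We arrange $A_0,\dots,A_{r-1}$ in a block circulant matrix and expand $\|\cdot\|_p^p$ around a multiple of $I\otimes A_0$. The multiple is chosen so that, in the equality case, the perturbation has rank one. The constant and linear terms then agree exactly with those of the equality case. For the remainder we prove the following.

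\begin{result}[Theorem~\ref{thm:block}]\label{res:block}
Let $U$ be block diagonal with $\max_i\|U_i\|_p\le u$, and let $Y$ be a block matrix with $\sum_{i,j}\|Y_{ij}\|_p^2=v^2$. For $2\le p<\infty$, the first-order Taylor remainder of $\|U+Y\|_p^p$ at $U$ is at most $(u+v)^p-u^p-pu^{p-1}v$. For $1<p\le2$ it is at least this quantity.
\end{result}

The case $U=0$ is an inequality of Bhatia and Kittaneh~\cite{BK}. Differentiating twice and comparing the Hessian at $Z$ with the Hessian at $|Z|$ is the approach of~\cite{BCL}; see also~\cite{RX}. The new step is to dominate powers of $|Z|$ by \emph{block-diagonal} matrices, using an operator form of the Schur test. After that step the Hessian splits into one term per block, and each term is bounded separately.

\subsection{Application: quantum encodings and communication complexity}

The communication lower bounds of~\cite{AD} use hypercontractivity through one estimate. For an encoding $f$ of $\Z_r^n$ into $m$-dimensional states, it reads $\sum_S\delta^{|S|}\|\widehat f(S)\|_1^2\le m^{2(r-1)\delta}$. We find the right exponent as $r\to\infty$.

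\begin{result}[Theorems~\ref{thm:encoding} and~\ref{thm:hh}]
The exponent $2(r-1)$ can be replaced by $c_r=(1+o(1))\,r/\ln r$, and by nothing smaller than $(r-1)/\ln r$. Consequently, for $t\geq3$, $\alpha\le\min(1/3,(r-1)^{-1/2})$ and large $n$, achieving advantage $\varepsilon$ for $r$-$\HH(\alpha,t,n)$ requires
\[
\Omega\big(t\log r\cdot r^{-(1+1/t)}(\varepsilon/\alpha)^{2/t}(n/t)^{1-2/t}\big)\ \text{qubits}.
\]
\end{result}

The bound in~\cite{AD} is $\Omega(r^{-(1+1/t)}(\varepsilon^2/\alpha)^{2/t}(n/t)^{1-2/t})$. The factor $\log r$ comes from Result~\ref{res:main}. The gains in $t$ and $\varepsilon$ come from tighter bookkeeping in the same argument.

\subsection{Application: depolarizing noise on qudits}

The depolarizing channel on $r\times r$ matrices is $\Delta_\rho(X)\triangleq\rho X+(1-\rho)\Tr[X]\,I/r$.

\begin{result}[Theorem~\ref{thm:mult} and Corollary~\ref{cor:qudit}]\label{res:qudit}
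For $1\le p\le2\le q\le\infty$, $\rho\in[0,1]$, and every linear map $\Phi$ between matrix algebras,
\[
\|\Delta_\rho\otimes\Phi\|_{p\to q}=\|\Delta_\rho\|_{p\to q}\,\|\Phi\|_{p\to q}.
\]
Hence $\Delta_\rho^{\otimes n}$ is $(p,q)$-hypercontractive exactly when the classical biased two-point inequality holds, and its log-Sobolev constant does not depend on $n$.
\end{result}

Multiplicativity was known for $r=2$ and completely positive $\Phi$~\cite{King14}, for $p=1$ and channels $\Phi$~\cite{King03b}, and for $\rho=1$~\cite{Wat}. The integer-exponent cases are in~\cite{KNR,DGOYZ}. Result~\ref{res:qudit} answers the question of~\cite{DGOYZ} for the standard depolarizing channel. That paper also treats noise toward an arbitrary full-rank state, which we do not.

\subsection{Future work}

\emph{\textbf{1.} Other reference states.} Does Result~\ref{res:qudit} hold for depolarizing toward an arbitrary full-rank state, in the associated weighted norms? For qubits, the log-Sobolev constant is known to tensorize in that setting~\cite{BDR}.

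\emph{\textbf{2.} Exponents on the same side of $2$.} Our proof uses one direction of Result~\ref{res:block} on the input and the other on the output. Is the $p\to q$ norm also multiplicative for $2<p<q$?

\emph{\textbf{3.} Hidden Hypermatching.} We do not claim that the dependence on $r$ in Theorem~\ref{thm:hh} is optimal. What is the right dependence?

\section{Preliminaries}

Let $\M_m\triangleq\mathbb{C}^{m\times m}$, with the real inner product $\langle X,Y\rangle\triangleq\operatorname{Re}\Tr[X^\dagger Y]$ and the unnormalized Schatten norms $\|X\|_s\triangleq(\Tr|X|^s)^{1/s}$. We write $\preceq$ for the positive semi-definite order and $s'$ for the exponent conjugate to $s$. For $f:\Z_r^n\to\M_m$ we set $\widehat f(S)\triangleq\E_x f(x)\omega_r^{-S\cdot x}$, and $|S|$ is the number of nonzero coordinates of $S$. We use the convention $0^0=1$. We freely use H\"older's inequality for Schatten norms and the L\"owner--Heinz theorem: if $0\preceq X\preceq Y$ and $\beta\in(0,1]$, then $X^\beta\preceq Y^\beta$. Both are in~\cite{Bhatia}.

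\paragraph{Block matrices.}
A block matrix is an array $Y=[Y_{ij}]_{i,j=1}^d$ with $Y_{ij}\in\M_m$. If $U$ is block diagonal, its diagonal blocks are $U_1,\dots,U_d$. Let $N_s(Y)$ and $\Lambda_s(Y)$ be the Frobenius and spectral norms of the scalar matrix $[\|Y_{ij}\|_s]_{i,j}$. The spectral norm is monotone on entrywise nonnegative matrices, so for block-diagonal $U$ and $t\geq0$,
\begin{equation}\label{eq:Lambda}
\Lambda_s(U+tY)\le\max_i\|U_i\|_s+tN_s(Y).
\end{equation}
The Hermitian dilation $\widetilde Y\triangleq\left[\begin{smallmatrix}0&Y\\Y^\dagger&0\end{smallmatrix}\right]$ is a $2d\times2d$ block matrix, and
\begin{equation}\label{eq:dilation}
\|\widetilde Y\|_s^s=2\|Y\|_s^s,\qquad N_s(\widetilde Y)^2=2N_s(Y)^2,\qquad\Lambda_s(\widetilde Y)=\Lambda_s(Y).
\end{equation}

\paragraph{Derivatives of Schatten norms.}
For $1<s<\infty$ and a polar decomposition $X=V|X|$, let $J_s(X)\triangleq V|X|^{s-1}$. The gradient of $\|X\|_s^s$ is $sJ_s(X)$. The map $J_s$ is positively homogeneous of degree $s-1$, acts blockwise on block-diagonal matrices, and satisfies
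\[
\|J_s(X)\|_{s'}=\|X\|_s^{s-1},\qquad\langle J_s(X),X\rangle=\|X\|_s^s,\qquad J_{s'}(J_s(X))=X.
\]
The first-order Taylor remainder is
\[
\Rem_s(U,Y)\triangleq\|U+Y\|_s^s-\|U\|_s^s-s\langle J_s(U),Y\rangle .
\]
For numbers $u,v\geq0$ this is $\Rem_s(u,v)=(u+v)^s-u^s-su^{s-1}v$, which is nondecreasing in $v$.

Now fix $q>2$. For Hermitian $Y$, and Hermitian $Z$ with eigenvalues $z_a$ and orthonormal eigenvectors $e_a$, define
\begin{equation}\label{eq:hessian}
H_Z(Y)\triangleq\sum_{a,b}|e_a^\dagger Ye_b|^2\int_0^1|\tau z_a+(1-\tau)z_b|^{q-2}\,d\tau .
\end{equation}

\begin{fact}[Daleckii--Krein formula]\label{fact:DK}
For Hermitian $Z,Y$ and $q>2$, the function $t\mapsto\|Z+tY\|_q^q$ is $C^2$, with second derivative $q(q-1)H_{Z+tY}(Y)$.
\end{fact}

To see this, let $g$ be a polynomial. The second derivative of $\Tr g(Z+tY)$ at $0$ is \eqref{eq:hessian} with $g''$ in place of $|\cdot|^{q-2}$~\cite[Section~V.3]{Bhatia}. One then approximates $|x|^q$ by polynomials in $C^2$ on a compact interval.

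We need two further published inequalities.

\begin{fact}[Ball, Carlen, and Lieb~{\cite[Theorem~1]{BCL}}]\label{fact:BCL}
For $2\le q<\infty$ and $A,C\in\M_m$,
\[
\left(\frac{\|A+C\|_q^q+\|A-C\|_q^q}2\right)^{2/q}\le\|A\|_q^2+(q-1)\|C\|_q^2 .
\]
\end{fact}

\begin{fact}[Lata{\l}a and Oleszkiewicz~\cite{LO,Ole}; see {\cite[Theorem~10.18]{OD}}]\label{fact:LO}
Let $r\geq2$ be real, $p\in[1,2]$ and $\rho\geq0$. The inequality
\[
a^2+\rho^2(r-1)\kappa^2\le\left(\frac{|a+(r-1)\kappa|^p+(r-1)|a-\kappa|^p}{r}\right)^{2/p}
\]
holds for all real $a,\kappa$ if and only if $\rho\le\rho_{p,r}$.
\end{fact}

\section{Hypercontractive Inequality}

We prove the block inequality in Section~\ref{sec:block}, derive the case $n=1$ from it in Section~\ref{sec:hanner}, and pass to general $n$ in Section~\ref{sec:induction}.

\subsection{A Taylor inequality for block matrices}\label{sec:block}

\begin{theorem}\label{thm:block}
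Let $1<s<\infty$. Let $U$ be block diagonal with $\max_i\|U_i\|_s\le u$, let $Y$ be any block matrix of the same shape, and put $v=N_s(Y)$. Then
\[
\Rem_s(U,Y)\le\Rem_s(u,v)\quad\text{if }s\geq2,\qquad\qquad\Rem_s(U,Y)\geq\Rem_s(u,v)\quad\text{if }s\le2 .
\]
\end{theorem}

For $s=2$ both sides equal $v^2$. We first treat $s=q>2$, and fix such a $q$ for the next definition and three lemmas.

\begin{definition}
Let $\nu>0$. For $\alpha\in[0,q]$, let $\D_\alpha$ be the set of block-diagonal $D\succeq0$ with $\|D_i\|_{q/\alpha}\le\nu^\alpha$ for all $i$, where $q/0=\infty$. A set $\mathcal Z$ of Hermitian block matrices is \emph{$\nu$-controlled} if, for every $\alpha\in[0,q-2]$ and $D\in\D_\alpha$, there is $D'\in\D_{\alpha+2}$ with $ZDZ\preceq D'$ for all $Z\in\mathcal Z$.
\end{definition}

In this section $\mathcal Z$ will be a single matrix. Larger sets are needed in Appendix~\ref{app:product}.

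\begin{lemma}[Operator Schur test]\label{lem:schur}
If $Z$ is a Hermitian block matrix and $\nu>\Lambda_q(Z)$, then $\{Z\}$ is $\nu$-controlled.
\end{lemma}

\begin{proof}
The matrix $z$ with entries $z_{ij}=\|Z_{ij}\|_q$ is symmetric and nonnegative, and its spectral norm is less than $\nu$. So $w\triangleq\sum_{k\geq0}\nu^{-k}z^k\mathbf 1$ converges, has positive entries, and satisfies $\sum_jz_{ij}w_j\le\nu w_i$ for every $i$. In what follows, sums omit the pairs with $z_{ij}=0$.

Let $D\in\D_\alpha$ with $\alpha\le q-2$. For a block vector $\xi=(\xi_j)_j$, Cauchy--Schwarz gives
\[
\xi^\dagger ZDZ\xi=\sum_i\Big\|\sum_jD_i^{1/2}Z_{ij}\xi_j\Big\|^2\le\sum_i\Big(\sum_jz_{ij}w_j\Big)\sum_j\frac{\|D_i^{1/2}Z_{ij}\xi_j\|^2}{z_{ij}w_j}\le\sum_j\xi_j^\dagger D_j'\xi_j,
\]
where
\[
D'_j\triangleq\nu\sum_i\frac{w_i}{z_{ij}w_j}\,Z_{ij}^\dagger D_iZ_{ij}.
\]
Thus $ZDZ\preceq D'$. By H\"older's inequality, $\|Z_{ij}^\dagger D_iZ_{ij}\|_{q/(\alpha+2)}\le z_{ij}^2\nu^\alpha$. Since $q/(\alpha+2)\geq1$, the triangle inequality applies, and
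\[
\|D_j'\|_{q/(\alpha+2)}\le\frac{\nu^{\alpha+1}}{w_j}\sum_iz_{ij}w_i\le\nu^{\alpha+2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:powers}
If $\mathcal Z$ is $\nu$-controlled, then for every $\alpha\in(0,q]$ there is $D\in\D_\alpha$ with $|Z|^\alpha\preceq D$ for all $Z\in\mathcal Z$.
\end{lemma}

\begin{proof}
Since $I\in\D_0$, there is $P\in\D_2$ with $Z^2\preceq P$ for all $Z\in\mathcal Z$. If $\alpha\le2$, take $D=P^{\alpha/2}$. Then $|Z|^\alpha\preceq D$ by L\"owner--Heinz, and $\|D_i\|_{q/\alpha}=\|P_i\|_{q/2}^{\alpha/2}\le\nu^\alpha$.

For $\alpha>2$ we use induction on $\lceil\alpha/2\rceil$. Suppose $|Z|^{\alpha-2}\preceq D$ for all $Z\in\mathcal Z$, with $D\in\D_{\alpha-2}$. Then $|Z|^\alpha=Z|Z|^{\alpha-2}Z\preceq ZDZ\preceq D'$ for some $D'\in\D_\alpha$ that does not depend on $Z$.
\end{proof}

By a \emph{Hermitian form} on $\M_m$ we mean a function $B\mapsto\Tr[B^\dagger\mathcal Q(B)]$ with $\mathcal Q$ complex-linear and self-adjoint.

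\begin{lemma}\label{lem:hessian}
If $\mathcal Z$ is $\nu$-controlled, then there are Hermitian forms $Q_{ij}$ on $\M_m$, with $Q_{ij}(B)\le\nu^{q-2}\|B\|_q^2$ for all $B$, such that
\[
H_Z(Y)\le\sum_{i,j}Q_{ij}(Y_{ij})\qquad\text{for all }Z\in\mathcal Z\text{ and all Hermitian }Y.
\]
\end{lemma}

\begin{proof}
\textbf{Case I} ($q\geq3$). The function $|x|^{q-2}$ is convex, so the integral in \eqref{eq:hessian} is at most $\frac12(|z_a|^{q-2}+|z_b|^{q-2})$. Take $D\in\D_{q-2}$ from Lemma~\ref{lem:powers}. Then
\[
H_Z(Y)\le\Tr[Y|Z|^{q-2}Y]\le\Tr[YDY]=\sum_{i,j}\Tr[Y_{ij}^\dagger D_iY_{ij}].
\]
Put $Q_{ij}(B)=\Tr[B^\dagger D_iB]$. H\"older's inequality gives $Q_{ij}(B)\le\|D_i\|_{q/(q-2)}\|B\|_q^2\le\nu^{q-2}\|B\|_q^2$.

\textbf{Case II} ($2<q<3$). Let $\mathsf L_W$ and $\mathsf R_W$ denote left and right multiplication by $W$, acting on matrices with the Hilbert--Schmidt inner product. For $W,W'\succeq0$ define the Hermitian form
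\[
H_{W,W'}(B)\triangleq\int_0^1\Tr\Big[B^\dagger\big(\tau\mathsf L_W+(1-\tau)\mathsf R_{W'}\big)^{q-2}(B)\Big]\,d\tau .
\]
Expanding in an eigenbasis of $W$ shows that $H_{W,W}=H_W$ on Hermitian matrices.

Take $W\in\D_1$ from Lemma~\ref{lem:powers}, so that $|Z|\preceq W$ for all $Z\in\mathcal Z$. We claim that
\begin{equation}\label{eq:chain}
H_Z(Y)\le H_{|Z|}(Y)\le H_W(Y)=\sum_{i,j}H_{W_i,W_j}(Y_{ij}).
\end{equation}
The first step is the triangle inequality inside the integral in \eqref{eq:hessian}. For the second, note that
\[
0\preceq\tau\mathsf L_{|Z|}+(1-\tau)\mathsf R_{|Z|}\preceq\tau\mathsf L_W+(1-\tau)\mathsf R_W,
\]
and apply L\"owner--Heinz with exponent $q-2\in(0,1)$. The equality holds because $\mathsf L_W$ and $\mathsf R_W$ preserve each block position, and act on position $(i,j)$ as $\mathsf L_{W_i}$ and $\mathsf R_{W_j}$.

It remains to bound $Q_{ij}\triangleq H_{W_i,W_j}$. Let $A,C$ be Hermitian with $A\neq0$. Apply Fact~\ref{fact:BCL} to $A$ and $tC$, raise both sides to the power $q/2$, and compare the coefficients of $t^2$ using Fact~\ref{fact:DK}. This gives
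\[
H_A(C)\le\|A\|_q^{q-2}\|C\|_q^2,
\]
which also holds trivially for $A=0$. Now choose $A=W_i\oplus W_j$ and $C=\widetilde B$. The left side is $H_{W_i,W_j}(B)+H_{W_j,W_i}(B^\dagger)=2Q_{ij}(B)$, by the substitution $\tau\mapsto1-\tau$. The right side is at most
\[
(2\nu^q)^{(q-2)/q}\cdot2^{2/q}\|B\|_q^2=2\nu^{q-2}\|B\|_q^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $s=q>2$ and $F(t)\triangleq\|U+tY\|_q^q=\frac12\|\widetilde U+t\widetilde Y\|_q^q$. Fix $t\in[0,1]$. By \eqref{eq:Lambda}, \eqref{eq:dilation} and Lemma~\ref{lem:schur}, the set $\{\widetilde U+t\widetilde Y\}$ is $\nu$-controlled for every $\nu>u+tv$. We apply Fact~\ref{fact:DK} and Lemma~\ref{lem:hessian}, and let $\nu\downarrow u+tv$. This gives
\[
F''(t)=\frac{q(q-1)}2H_{\widetilde U+t\widetilde Y}(\widetilde Y)\le q(q-1)(u+tv)^{q-2}v^2=\frac{d^2}{dt^2}(u+tv)^q .
\]
Multiplying by $1-t$ and integrating over $[0,1]$ yields $\Rem_q(U,Y)\le\Rem_q(u,v)$.

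Now let $s=p<2$ and $q=p'$. We may assume $v>0$. Put $V=J_p(U)$. For any $K$, the inequalities of H\"older and Young give
\[
\tfrac1p\|U+Y\|_p^p+\tfrac1q\|V+K\|_q^q\geq\langle V+K,U+Y\rangle .
\]
Subtract the identity $\frac1p\|U\|_p^p+\frac1q\|V\|_q^q=\langle V,U\rangle$ and use $J_q(V)=U$ to obtain
\begin{equation}\label{eq:young}
\tfrac1p\Rem_p(U,Y)+\tfrac1q\Rem_q(V,K)\geq\langle K,Y\rangle .
\end{equation}
Let $u_*=u^{p-1}$ and $v_*=(u+v)^{p-1}-u^{p-1}$. Young's inequality is an equality at the pair $(u+v,u_*+v_*)$, so the same computation for numbers gives
\begin{equation}\label{eq:youngeq}
\tfrac1p\Rem_p(u,v)+\tfrac1q\Rem_q(u_*,v_*)=vv_* .
\end{equation}
Choose $K_{ij}=(v_*/v)\|Y_{ij}\|_p^{2-p}J_p(Y_{ij})$. Then $N_q(K)=v_*$ and $\langle K,Y\rangle=vv_*$. Moreover, $V$ is block diagonal with $\|V_i\|_q\le u_*$. The case already proved gives $\Rem_q(V,K)\le\Rem_q(u_*,v_*)$. Together with \eqref{eq:young} and \eqref{eq:youngeq}, this shows $\Rem_p(U,Y)\geq\Rem_p(u,v)$.
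\end{proof}

\subsection{Hanner's inequality for $r$ matrices}\label{sec:hanner}

\begin{theorem}\label{thm:hanner}
Let $r\geq2$, $1<s\le2$ and $A_0,\dots,A_{r-1}\in\M_m$. Put
\[
a=\|A_0\|_s,\qquad\kappa=\Big(\frac1{r-1}\sum_{k=1}^{r-1}\|A_k\|_s^2\Big)^{1/2},\qquad\Sigma=\sum_{x=0}^{r-1}\Big\|\sum_{k=0}^{r-1}\omega_r^{kx}A_k\Big\|_s^s .
\]
Then
\begin{align}
\Sigma&\geq\big(r(a^2+(r-1)\kappa^2)\big)^{s/2},\label{eq:H1}\\
\Sigma&\geq\big(a+(r-1)\kappa\big)^s+(r-1)(a-\kappa)^s\qquad\text{if }\kappa\le a.\label{eq:H2}
\end{align}
For $2\le s<\infty$ both inequalities are reversed.
\end{theorem}

\begin{proof}
Let $P\in\M_r$ be the cyclic shift and $C\triangleq\sum_kP^k\otimes A_k$. The eigenvalues of $P$ are the numbers $\omega_r^x$, so $\|C\|_s^s=\Sigma$. Each $A_k$ occupies exactly $r$ blocks of $C$, and $A_0$ occupies the diagonal. Hence $N_s(C)^2=r(a^2+(r-1)\kappa^2)$, and \eqref{eq:H1} is Theorem~\ref{thm:block} with $U=0$, $u=0$ and $Y=C$.

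For \eqref{eq:H2} we may assume $a>0$. Let $\theta=\kappa/a\in[0,1]$, and split $C=U+Y$ with $U=(1-\theta)I\otimes A_0$. The blocks of $U$ have norm $u\triangleq a-\kappa$, and the diagonal blocks of $Y$ are $\theta A_0$. Therefore
\[
v\triangleq N_s(Y)=\sqrt{r\big(\theta^2a^2+(r-1)\kappa^2\big)}=r\kappa,\qquad\langle J_s(U),Y\rangle=r(1-\theta)^{s-1}\theta a^s=u^{s-1}v .
\]
By Theorem~\ref{thm:block},
\[
\Sigma=ru^s+su^{s-1}v+\Rem_s(U,Y)\geq(r-1)u^s+(u+v)^s,
\]
and $u+v=a+(r-1)\kappa$. For $s\geq2$, Theorem~\ref{thm:block} gives the opposite sign in both applications.
\end{proof}

We deduce the optimal form of the generalized $2$-uniform convexity inequality of~\cite[Result~2]{AD}.

\begin{corollary}\label{cor:base}
For $p\in[1,2]$ and $A_0,\dots,A_{r-1}\in\M_m$,
\[
\|A_0\|_p^2+\rho_{p,r}^2\sum_{k=1}^{r-1}\|A_k\|_p^2\le\Bigg(\frac1r\sum_{x=0}^{r-1}\Big\|\sum_{k=0}^{r-1}\omega_r^{kx}A_k\Big\|_p^p\Bigg)^{2/p}.
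\]
\end{corollary}

\begin{proof}
For $p=1$ we have $\rho_{1,r}=0$, and this is the triangle inequality. Let $p>1$ and $\rho=\rho_{p,r}$. In the notation of Theorem~\ref{thm:hanner}, we must show that $a^2+\rho^2(r-1)\kappa^2\le(\Sigma/r)^{2/p}$. If $\kappa\le a$, this follows from \eqref{eq:H2} and Fact~\ref{fact:LO}.

Suppose $\kappa>a$, and let $\gamma=r^{1-2/p}\le1$. Fact~\ref{fact:LO} at the point $(1,1)$ says that $1+\rho^2(r-1)\le\gamma r$. Equivalently, $(\gamma-\rho^2)(r-1)\geq1-\gamma$. By \eqref{eq:H1},
\[
(\Sigma/r)^{2/p}-a^2-\rho^2(r-1)\kappa^2\geq(\gamma-1)a^2+(\gamma-\rho^2)(r-1)\kappa^2\geq(1-\gamma)(\kappa^2-a^2)\geq0.\qedhere
\]
\end{proof}

\subsection{Proving the sharp inequality over $\Z_r^n$}\label{sec:induction}

\begin{theorem}\label{thm:main}
Let $r\geq2$, $n,m\geq1$, $p\in[1,2]$ and $\rho\geq0$. Then \eqref{eq:main} holds for every $f:\Z_r^n\to\M_m$ if and only if $\rho\le\rho_{p,r}$.
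\end{theorem}

\begin{proof}
Let $\rho\le\rho_{p,r}$. We use the induction of~\cite{BRW,AD}. The case $n=1$ is Corollary~\ref{cor:base}. For $n>1$ and $y\in\Z_r$, write $f_y=f(\cdot,y)$. For fixed $S\in\Z_r^{n-1}$, the Fourier coefficients of $y\mapsto\widehat{f_y}(S)$ are the matrices $\widehat f(S,k)$, $k\in\Z_r$. Hence
\begin{align*}
\sum_{S,k}\rho^{2|S|+2|k|}\|\widehat f(S,k)\|_p^2
&\le\sum_S\rho^{2|S|}\Big(\E_y\|\widehat{f_y}(S)\|_p^p\Big)^{2/p}&&\text{(the case $n=1$)}\\
&\le\Bigg(\E_y\Big(\sum_S\rho^{2|S|}\|\widehat{f_y}(S)\|_p^2\Big)^{p/2}\Bigg)^{2/p}&&\text{(triangle inequality in $\ell_{2/p}$)}\\
&\le\Big(\E_y\E_x\|f_y(x)\|_p^p\Big)^{2/p}&&\text{(induction hypothesis).}
\end{align*}
For the converse, take $f(x)=\big(a+\kappa\sum_{k=1}^{r-1}\omega_r^{kx_1}\big)|1\rangle\langle1|$ with $a,\kappa$ real. For this $f$, the square of \eqref{eq:main} is the inequality in Fact~\ref{fact:LO}, which forces $\rho\le\rho_{p,r}$.
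\end{proof}

\section{Quantum Encodings and Hidden Hypermatching}

\subsection{Fourier weight of an encoding}

Let $c_r\triangleq\frac{r(r-2)}{(r-1)\ln(r-1)}$ for $r>2$, and $c_2\triangleq2$.

\begin{theorem}\label{thm:encoding}
If $f$ maps $\Z_r^n$ to density matrices in $\M_m$, then for every $\delta\in[0,1]$,
\[
\sum_{S\in\Z_r^n}\delta^{|S|}\|\widehat f(S)\|_1^2\le m^{c_r\delta}.
\]
The statement is false if $c_r$ is replaced by any constant below $(r-1)/\ln r$.
\end{theorem}

\begin{proof}
For $r>2$ and $\ell=\ln(r-1)$, we have $c_r=2\sinh(\ell)/\ell$ and
\[
\rho_{p,r}^2=\frac{\sinh(\ell(1-1/p))}{\sinh(\ell/p)}\geq\frac{\ell(1-1/p)}{\sinh\ell}=\frac{2(1-1/p)}{c_r}.
\]
The resulting bound also holds for $r=2$. Choose $p\in[1,2]$ with $2(1-1/p)=\min(c_r\delta,1)$. Then $\delta\le\rho_{p,r}^2$, by the bound above if $c_r\delta\le1$ and because $\rho_{2,r}=1$ otherwise. Since $\|X\|_1\le m^{1-1/p}\|X\|_p$ and $\|f(x)\|_p\le1$, Theorem~\ref{thm:main} bounds the sum by $m^{2(1-1/p)}\le m^{c_r\delta}$.

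For the second claim, take $n=1$, $m=r$ and $f(x)=|x\rangle\langle x|$. The sum equals $1+(r-1)\delta$, and we let $\delta\to0$.
\end{proof}

\subsection{Quantum lower bound on $r$-ary Hidden Hypermatching}

We recall the problem $r$-$\HH(\alpha,t,n)$ from~\cite{AD}. Assume that $L\triangleq n/t$ and $h\triangleq\alpha L$ are integers. Alice receives a uniform $x\in\Z_r^n$. Bob receives $h$ uniformly random disjoint $t$-subsets of $\{1,\dots,n\}$, with incidence matrix $M\in\{0,1\}^{h\times n}$, and a string $w\in\Z_r^h$. With equal probability, $w=Mx$ or $w$ is uniform. After one message from Alice, and without prior entanglement, Bob must guess which is the case. His \emph{advantage} is his success probability minus $1/2$.

\begin{theorem}\label{thm:hh}
Let $t\geq3$ and $\alpha\le\min(1/3,(r-1)^{-1/2})$. If a $b$-qubit protocol has advantage $\varepsilon>0$, then
\[
b\geq\frac{t}{c_r\ln2}\left(\frac1e\,(r-1)^{-1/t}\Big(\frac\varepsilon\alpha\Big)^{2/t}\Big(\frac nt\Big)^{1-2/t}-1\right).
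\]
\end{theorem}

\begin{proof}
We follow the Fourier argument of~\cite{SWY,AD}. Fix any shared randomness by averaging, and let $f(x)$ be Alice's message. Use Helstrom's bound and the identity $[Mx=w]=r^{-h}\sum_{V\in\Z_r^h}\omega_r^{V\cdot(w-Mx)}$. They give
\[
4\varepsilon\le\E_M\sum_w\Big\|\E_xf(x)\big([Mx=w]-r^{-h}\big)\Big\|_1\le\E_M\sum_{V\neq0}\|\widehat f(M^\top V)\|_1 .
\]
There are $\binom hk(r-1)^k$ vectors $V$ of weight $k$, and $M^\top$ maps them injectively to strings of weight $kt$. A fixed string of weight $kt$ is hit only if its support is a union of hyperedges, which has probability $\binom hk/\binom n{kt}$.

Put $W_k=\sum_{|S|=kt}\|\widehat f(S)\|_1^2$ and $\beta=\alpha\sqrt{r-1}\le1$. By Cauchy--Schwarz and the estimates $\binom hk\le\alpha^k\binom Lk$ and $\binom n{kt}\geq\binom Lk^t$,
\[
4\varepsilon\le\sum_{k=1}^hG(k)\sqrt{W_k},\qquad\text{where }G(k)\triangleq\beta^k\binom Lk^{1-t/2}.
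\]
Let $k_0$ be the least positive integer with $k_0t\geq c_rb\ln2$, and let $\eta=\beta L(ek_0/L)^{t/2}$.

\textbf{Sum I} ($k\le k_0$). Theorem~\ref{thm:encoding} with $\delta=k/k_0$ gives $W_k\le(ek_0/k)^{kt}$. Since $\binom Lk\geq(L/k)^k$,
\begin{equation}\label{eq:sumI}
G(k)\sqrt{W_k}\le G(k)(ek_0/k)^{kt/2}\le(\eta/k)^k\le\eta^k .
\end{equation}

\textbf{Sum II} ($k_0<k\le h$). Here $k\le L/3$, so $G(k)/G(k-1)=\beta\big(\frac k{L-k+1}\big)^{t/2-1}\le2^{-1/2}$. Theorem~\ref{thm:encoding} with $\delta=1$ gives $\sum_kW_k\le e^{k_0t}$. By Cauchy--Schwarz, these terms add up to at most $G(k_0)e^{k_0t/2}$. This is at most $\eta^{k_0}$ by \eqref{eq:sumI} with $k=k_0$.

If $\eta\le1/2$, the two sums give $4\varepsilon\le3\eta$. Otherwise $\eta>1/2\geq\varepsilon$. In both cases $\eta\geq\varepsilon$, that is, $k_0\geq\frac Le(\varepsilon/(\beta L))^{2/t}$. Finally, $c_rb\ln2\geq(k_0-1)t$ by the choice of $k_0$.
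\end{proof}

\section{Depolarizing Noise on Qudits}

For a linear map $\Phi$ between matrix algebras, let $\|\Phi\|_{p\to q}\triangleq\max_{X\neq0}\|\Phi(X)\|_q/\|X\|_p$. In this section $p$ and $q$ need not be conjugate. For real $u,v$, write $X_{u,v}\triangleq uI+v|1\rangle\langle1|\in\M_r$. For $u,v\geq0$,
\[
\|X_{u,v}\|_s^s=(r-1)u^s+(u+v)^s=ru^s+su^{s-1}v+\Rem_s(u,v).
\]
We follow King's strategy~\cite{King14} of comparing a block matrix with a scalar matrix at both the input and the output. Theorem~\ref{thm:block} takes the place of his $2\times2$ compression inequality.

\begin{theorem}\label{thm:mult}
Let $1\le p\le2\le q\le\infty$ and $\rho\in[0,1]$, and let $\Gamma$ be the maximum of $\|\Delta_\rho(X_{u,v})\|_q/\|X_{u,v}\|_p$ over $u,v\geq0$, not both zero. Then every linear map $\Phi:\M_m\to\M_{m'}$ satisfies
\[
\|\Delta_\rho\otimes\Phi\|_{p\to q}=\Gamma\,\|\Phi\|_{p\to q}.
\]
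In particular, taking $m=m'=1$ gives $\Gamma=\|\Delta_\rho\|_{p\to q}$.
\end{theorem}

\begin{proof}
Product inputs show that the left side is at least the right side. For the other direction we may assume $\|\Phi\|_{p\to q}=1$ and, by continuity, $p>1$ and $q<\infty$. Let $G$ be an $r\times r$ block matrix, $A=\frac1r\sum_iG_{ii}$ and $a=\|A\|_p$.

\emph{The input.} For $\theta\in[0,1]$, put $Y_\theta=G-(1-\theta)I\otimes A$. Its diagonal blocks sum to $r\theta A$. The continuous function $\theta\mapsto N_p(Y_\theta)-r\theta a$ is nonnegative at $0$. Let $\theta$ be one of its zeros, or $\theta=1$ if it has none. Set
\[
U=(1-\theta)I\otimes A,\qquad Y=Y_\theta,\qquad u=(1-\theta)a,\qquad v=N_p(Y).
\]
Then $v\geq r\theta a$, with equality unless $\theta=1$, in which case $u=0$. In either case
\[
\langle J_p(U),Y\rangle=u^{p-1}r\theta a=u^{p-1}v .
\]
Theorem~\ref{thm:block} now gives
\begin{equation}\label{eq:input}
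\|G\|_p^p\geq ru^p+pu^{p-1}v+\Rem_p(u,v)=\|X_{u,v}\|_p^p .
\end{equation}

\emph{The output.} We have $(\Delta_\rho\otimes\Phi)(G)=U'+Y'$, where
\[
U'=(1-\rho\theta)\,I\otimes\Phi(A),\qquad Y'=\rho\,(\mathrm{id}\otimes\Phi)(Y).
\]
Also $\Delta_\rho(X_{u,v})=X_{u',v'}$, where $u'=u+(1-\rho)v/r$ and $v'=\rho v$. From $\|\Phi\|_{p\to q}=1$ and $v\geq r\theta a$ we get
\[
\|U_i'\|_q\le(1-\rho\theta)a=u+(1-\rho)\theta a\le u',\qquad N_q(Y')\le v',\qquad\Big\|\sum_iY'_{ii}\Big\|_q\le\rho r\theta a\le v'.
\]
All diagonal blocks of $U'$ are equal, so by H\"older's inequality
\[
\langle J_q(U'),Y'\rangle=\Big\langle J_q(U'_1),\sum_iY'_{ii}\Big\rangle\le(u')^{q-1}v'.
\]
Theorem~\ref{thm:block} and the monotonicity of $\Rem_q(u',\cdot)$ give
\begin{equation}\label{eq:output}
\|U'+Y'\|_q^q\le r(u')^q+q(u')^{q-1}v'+\Rem_q(u',v')=\|\Delta_\rho(X_{u,v})\|_q^q .
\end{equation}
Combining \eqref{eq:output} with \eqref{eq:input}, we obtain $\|(\Delta_\rho\otimes\Phi)(G)\|_q\le\Gamma\|X_{u,v}\|_p\le\Gamma\|G\|_p$.
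\end{proof}

On $\M_r^{\otimes n}$, let $\operatorname{tr}\triangleq r^{-n}\Tr$ and $\nn{X}_s\triangleq r^{-n/s}\|X\|_s$. Let $E_i$ apply $\Delta_0$ to the $i$-th factor. For $X\succeq0$, define
\[
\Ent(X^2)\triangleq\operatorname{tr}[X^2\ln X^2]-\operatorname{tr}[X^2]\ln\operatorname{tr}[X^2],\qquad\mathcal E(X)\triangleq\sum_{i=1}^n\operatorname{tr}[X(X-E_iX)].
\]

\begin{corollary}\label{cor:qudit}
Let $r\geq2$, $n\geq1$, $\rho\in[0,1]$ and $1\le p\le2\le q\le\infty$.
\begin{enumerate}
\item[(i)] The inequality $\nn{\Delta_\rho^{\otimes n}(X)}_q\le\nn{X}_p$ holds for all $X$ if and only if it holds for $n=1$ and the matrices $X_{u,v}$. For $q=2$ this means $\rho\le\rho_{p,r}$, and for $p=2$ it means $\rho\le\rho_{q',r}$.
\item[(ii)] Let $C_r=\frac{r\ln(r-1)}{r-2}$ for $r>2$, and $C_2=2$. Then $\Ent(X^2)\le C_r\,\mathcal E(X)$ for all $X\succeq0$, and $C_r$ is optimal.
\end{enumerate}
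\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:mult} and induction, the norm of $\Delta_\rho^{\otimes n}$ between the normalized norms is $(r^{1/p-1/q}\Gamma)^n$. This proves the equivalence. For $q=2$, the condition on $X_{u,v}$ is the inequality of Fact~\ref{fact:LO} with $a=u+v/r$ and $\kappa=v/r$. The case $p=2$ follows by duality, since $\Delta_\rho$ is self-adjoint.

(ii) We differentiate at $p=2$, as in~\cite{Gross}. Let $X\neq0$. By (i), the function
\[
\psi(p)\triangleq\nn{X}_p^2-\nn{\Delta_{\rho_{p,r}}^{\otimes n}(X)}_2^2
\]
is nonnegative on $[1,2]$. It vanishes at $p=2$, so its left derivative there is at most $0$. At $p=2$ and $\rho=1$,
\[
\frac d{dp}\nn{X}_p^2=\frac12\Ent(X^2),\qquad\frac d{d\rho}\nn{\Delta_\rho^{\otimes n}(X)}_2^2=2\mathcal E(X),\qquad\frac{d\rho_{p,r}}{dp}=\frac{C_r}4 .
\]
For $r>2$, the last identity follows from $\frac d{dp}\rho_{p,r}^2=\frac\ell2\coth\frac\ell2$ with $\ell=\ln(r-1)$. For $r=2$ it is immediate. Hence $\frac12\Ent(X^2)-\frac12C_r\mathcal E(X)\le0$. The constant $C_r$ is already optimal for diagonal matrices acting on one factor, by the computation of Diaconis and Saloff-Coste~\cite{DS} for the complete graph.
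\end{proof}

For general $p$ and $q$, the condition in (i) is the classical two-point inequality with weights $1/r$ and $1-1/r$. Its threshold was recently characterized by Cao, Fan, Han, Qiu, and Wang~\cite{CFHQW}.

\appendix

\section{General product probability spaces}\label{app:product}

The group structure of $\Z_r$ entered only through the circulant matrix in Theorem~\ref{thm:hanner}. Here we remove it.

Let $r\geq2$ be real. Let $(\Omega_i,\pi_i)$, $i=1,\dots,n$, be finite probability spaces in which every point has probability at least $1/r$. For each $i$, fix any orthonormal basis $\phi^i_0=1,\phi^i_1,\dots$ of the complex space $L^2(\pi_i)$. Write $\phi_S(x)=\prod_i\phi^i_{S_i}(x_i)$ and $\widehat f(S)=\E_x f(x)\overline{\phi_S(x)}$, and let $|S|$ count the nonzero $S_i$.

\begin{theorem}\label{thm:product}
For $p\in[1,2]$, $0\le\rho\le\rho_{p,r}$ and $f:\prod_i\Omega_i\to\M_m$,
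\[
\sum_S\rho^{2|S|}\|\widehat f(S)\|_p^2\le\Big(\E_x\|f(x)\|_p^p\Big)^{2/p}.
\]
If some point has probability exactly $1/r$, the bound on $\rho$ is optimal.
\end{theorem}

The induction in Theorem~\ref{thm:main} applies without change, so we take $n=1$ and drop the index $i$. The next lemma replaces Theorem~\ref{thm:block}.

\begin{lemma}\label{lem:product}
Let $1<s<\infty$, $A\in\M_m$, $u=\|A\|_s$, $Y(x)=\sum_k\phi_k(x)Y_k$ and $v=(r\sum_k\|Y_k\|_s^2)^{1/2}$. If $s\geq2$, then $r\E_x\Rem_s(A,Y(x))\le\Rem_s(u,v)$. If $s\le2$, the inequality is reversed.
\end{lemma}

\begin{proof}
For $s=2$ this is Parseval's identity. Let $s=q>2$. Fix $t\in[0,1]$ and $\nu>u+tv$, and put $Z(x)=A+tY(x)$. The infimum of $u^2/\beta+t^2v^2/(1-\beta)$ over $\beta\in(0,1)$ is $(u+tv)^2$, so we can fix $\beta$ for which this quantity is at most $\nu^2$.

Completeness of the basis gives $\sum_k|\phi_k(x)|^2=1/\pi(x)\le r$. Applying Cauchy--Schwarz twice, we find for every $P\succeq0$ and every $x$ that
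\[
Z(x)^\dagger PZ(x)\preceq\frac1\beta A^\dagger PA+\frac{t^2r}{1-\beta}\sum_kY_k^\dagger PY_k .
\]
The right side does not depend on $x$. If $\alpha\in[0,q-2]$ and $\|P\|_{q/\alpha}\le\nu^\alpha$, then its Schatten $q/(\alpha+2)$-norm is at most $\nu^{\alpha+2}$, by H\"older's inequality and the triangle inequality. The same argument applies to $Z(x)PZ(x)^\dagger$. Since
\[
\widetilde Z(D_1\oplus D_2)\widetilde Z=ZD_2Z^\dagger\oplus Z^\dagger D_1Z,
\]
the set of $2\times2$ block matrices $\{\widetilde{Z(x)}:x\in\Omega\}$ is $\nu$-controlled.

The Hermitian forms of Lemma~\ref{lem:hessian} therefore do not depend on $x$. Both $(\phi_k)_k$ and $(\overline{\phi_k})_k$ are orthonormal, so
\[
\E_xH_{\widetilde{Z(x)}}\big(\widetilde{Y(x)}\big)\le\E_x\big[Q_{12}(Y(x))+Q_{21}(Y(x)^\dagger)\big]=\sum_k\big[Q_{12}(Y_k)+Q_{21}(Y_k^\dagger)\big]\le\frac{2\nu^{q-2}v^2}r .
\]
Letting $\nu\downarrow u+tv$, we get $\frac{d^2}{dt^2}\,r\E_x\|A+tY(x)\|_q^q\le\frac{d^2}{dt^2}(u+tv)^q$. Integrating against $1-t$ proves the claim.

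For $s=p<2$ and $v>0$, let $q=p'$ and define $u_*,v_*$ as in \eqref{eq:youngeq}. Put $V=J_p(A)$ and $K(x)=\sum_k\phi_k(x)K_k$, where $K_k=(v_*/v)\|Y_k\|_p^{2-p}J_p(Y_k)$. Then
\[
\|V\|_q=u_*,\qquad r\sum_k\|K_k\|_q^2=v_*^2,\qquad r\E_x\langle K(x),Y(x)\rangle=vv_*.
\]
Apply \eqref{eq:young} at each $x$ and take $r\E_x$ of both sides. The case already proved and \eqref{eq:youngeq} then give the reversed inequality. The case $v=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The case $p=1$ is the triangle inequality, so let $p>1$. Write $f=\sum_k\phi_kA_k$, and put
\[
a=\|A_0\|_p,\qquad\kappa=\Big(\frac1{r-1}\sum_{k\geq1}\|A_k\|_p^2\Big)^{1/2},\qquad\Sigma=r\E_x\|f(x)\|_p^p .
\]
Lemma~\ref{lem:product} with $A=0$ and $Y=f$ gives \eqref{eq:H1}. If $\kappa\le a$ and $a>0$, apply the lemma with $A=(1-\kappa/a)A_0$ and $Y=f-A$. Then $u=a-\kappa$, $v=r\kappa$ and $r\E_x\langle J_p(A),Y(x)\rangle=u^{p-1}v$, which gives \eqref{eq:H2}. If $\kappa=a=0$, then \eqref{eq:H2} is trivial. The proof of Corollary~\ref{cor:base} uses only \eqref{eq:H1}, \eqref{eq:H2} and Fact~\ref{fact:LO}, so it yields the inequality.

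For optimality, take the scalar function equal to $a+(r-1)\kappa$ at a point of probability $1/r$ and to $a-\kappa$ elsewhere. By Parseval's identity, the inequality for this function is the one in Fact~\ref{fact:LO}.
\end{proof}

\end{document}
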